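\documentclass[orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mimp}{\mathbin{-\!*}}
\newcommand{\simp}{\triangleright}
\newcommand{\eps}{\epsilon}
\newcommand{\fvls}{\ensuremath{\mathit{FVLS}_{\mathit{BBI}}}}
\newcommand{\IU}{\mathit{IU}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\core}[1]{[\![#1]\!]}
\newcommand{\br}[1]{\texttt{#1}}
\newcommand{\cmd}[1]{\textsf{#1}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\fz}{\mathbf{z}}

\begin{document}

\title{Constraint Solving for BBI: Undecidability and Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
H\'ou, Tiu and Gor\'e reduced proof search in Boolean BI (BBI) to solving the constraints of a free variable labelled sequent calculus, and asked for a solver that is complete and terminating. We prove that there is none: solvability is $\Sigma^0_1$-complete, even for the derivations of one fixed formula. This remains true when any of their rules for partial-determinism, totality and cancellativity are added. In contrast, we give a complete and terminating solver for derivations of formulae when the unit is indivisible and totality is not assumed. Our results settle the question for every semantics that they consider. The proofs rest on a model-theoretic characterisation of solvability.
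\end{abstract}

\section{Introduction}

Boolean BI (BBI) combines classical propositional logic with the multiplicative connectives $\top^*$, $*$ and $\mimp$ of the logic of bunched implications~\cite{OP}. It is the propositional core of separation logic~\cite{Rey}, so procedures that search for its proofs matter in program verification.

The standard models of BBI are non-deterministic monoids~\cite{GL}. Applications often require in addition that composition be partial-deterministic ($P$), total ($T$) or cancellative ($C$), or that the unit be indivisible ($\IU$). Validity is undecidable for the standard models and their usual restrictions~\cite{KNSS,BK,LG}, and this has recently been proved for BI as well~\cite{GJKR}. A complete prover therefore cannot always stop, but one may ask which of its parts can.

H\'ou, Tiu and Gor\'e~\cite{HTG} gave a cut-free labelled sequent calculus for BBI and refined it to a free variable calculus $\fvls$, in which proof search has two phases. The first builds a \emph{symbolic derivation} from logical rules alone. The second solves a system of constraints, which absorbs all the structural rules. They prove that a sequent is derivable exactly when one of its symbolic derivations has solvable constraints. For the second phase they give a heuristic, which handles constraints shaped like a binary tree, and they ask for a complete and terminating strategy~\cite[Section~8]{HTG}. Later work on abstract separation logics uses calculi without free variables~\cite{HCGT14,HCGT18}, and describes the free variable prover as incomplete~\cite{HCGT18}. To our knowledge the question has stayed open.

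The undecidability of BBI does not answer it, because a formula can have infinitely many symbolic derivations. First-order logic shows that both outcomes are possible. Without equality, closing a given free variable tableau is a unification problem, and is decidable. With equality it leads to simultaneous rigid $E$-unification, which is undecidable~\cite{DV}, even with ground left-hand sides~\cite{Vea}. Those results rely on the congruence rule for function symbols. The calculus for BBI has no such rule: two labels with the same two parts need not be equal.

We show that the constraint problem of $\fvls$ is undecidable, and that it remains so under every combination of $P$, $T$ and $C$. When $\IU$ is imposed, the problem for derivations of formulae is decidable without $T$, and undecidable with $T$ and $P$ or with $T$ and $C$. The decidable cases include the abstract semantics of heaps, which has $P$, $C$ and $\IU$. The classification leaves out one of the sixteen combinations, $T$ and $\IU$ alone. That combination is not among the semantics of~\cite{HTG}, where $T$ is only used with $P$.

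The main difficulty is the non-deterministic case. There we use a cycle of four relational constraints, in which a label is compared with a shifted copy of itself, to check arbitrarily many stages of a computation at once. This is similar in spirit to the shifted pairing technique for rigid unification~\cite{Pla,Vea}, although the mechanism is different. With $P$ or $C$ we instead encode Hilbert's tenth problem, as Goldfarb did for second-order unification~\cite{Gol}, using the familiar device of expressing a product by the proportionality of two vectors.

Section~\ref{sec:calc} recalls the calculus, states the main theorem and characterises solvability semantically. Section~\ref{sec:prog} introduces a small language for writing symbolic derivations. Sections~\ref{sec:nd} and~\ref{sec:pd} contain the two undecidability proofs, Section~\ref{sec:iu} gives the decision procedures, and Section~\ref{sec:conc} lists what remains open. Two longer arguments are in the appendix.

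\section{The Free Variable Calculus for BBI}
\label{sec:calc}

We fix the semantics in Section~\ref{sec:sem}, define the constraint problem in Section~\ref{sec:sym}, and relate the two in Section~\ref{sec:char}.

\subsection{Syntax and Semantics of BBI}
\label{sec:sem}

Formulae are built from atomic propositions and $\top,\bot,\top^*$ by $\land$, $\to$, $*$ and $\mimp$, and $\lnot A$ stands for $A\to\bot$. We shall not need their truth conditions, only the structures in which labels are interpreted.

A \emph{non-deterministic monoid} is a set $M$ with an element $\eps$ and an operation $\circ:M\times M\to\mathcal P(M)$. Extended to subsets by taking unions, $\circ$ must be commutative and associative, and $\eps\circ a=\{a\}$. We write $(a,b\simp c)$ for $c\in a\circ b$. An element of $x_1\circ\dots\circ x_k$ is called a \emph{product} of $x_1,\dots,x_k$, and the empty product is $\eps$. By associativity, any group of factors in a product can be replaced by a suitable product of that group. The four optional conditions are:
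\begin{center}
\begin{tabular}{l@{\qquad}l}
$P$: $(a,b\simp c)$ and $(a,b\simp c')$ imply $c=c'$ & $T$: $a\circ b\neq\emptyset$\\
$C$: $(a,b\simp c)$ and $(a,b'\simp c)$ imply $b=b'$ & $\IU$: $(a,b\simp\eps)$ implies $a=\eps$.
\end{tabular}
\end{center}
Fix $\Xc\subseteq\{P,T,C,\IU\}$. A \emph{model} is a non-deterministic monoid satisfying $\Xc$. A \emph{homomorphism} is a map between models that preserves $\eps$ and $\simp$. It \emph{kills} the elements that it sends to $\eps$.

A set $N\subseteq M$ is \emph{closed} if $\eps\in N$ and, whenever $(a,b\simp c)$ and two of the three entries lie in $N$, so does the third. The elements killed by a homomorphism form a closed set. The converse holds if $\Xc\subseteq\{T\}$. Indeed $\{\eps,1\}$ with $1\circ1=\{\eps,1\}$, the addition of Krasner's hyperfield~\cite{Kra}, is then a model, and sending $N$ to $\eps$ and all other elements to $1$ is a homomorphism.

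\subsection{Symbolic Derivations and Their Solutions}
\label{sec:sym}

A symbolic sequent $\G\,||\,\Gamma\vdash\Delta$ has a set $\G$ of relational atoms $(u,v\simp w)$ and two multisets of labelled formulae $u:A$. Here $u,v,w$ are labels, including the constant $\eps$, or free variables. The additive rules of $\fvls$ are the classical sequent rules, applied at a fixed label. Figure~\ref{fig:rules} lists the other rules. A \emph{symbolic derivation} is a finite tree of rule instances, or \emph{nodes}, whose leaves are $id$, $\top^*R$, $\bot L$ or $\top R$ and whose end sequent has no free variables. It is a derivation \emph{of the formula} $A$ if its end sequent is $\vdash o:A$ for a label $o\ne\eps$.

\begin{figure}[t]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
Rule & Principal formulae & Added in the premises & Effect\\ \hline
$id$ & $u:p$ left, $v:p$ right & no premise & constraint $u=v$\\
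$\top^*R$ & $u:\top^*$ right & no premise & constraint $u=\eps$\\
$*R$ & $u:A*B$ right & (1) $\fx:A$ right, (2) $\fy:B$ right & constraint $(\fx,\fy\simp u)$\\
$\mimp L$ & $u:A\mimp B$ left & (1) $\fx:A$ right, (2) $\fz:B$ left & constraint $(\fx,u\simp\fz)$\\
$\top^*L$ & $u:\top^*$ left & nothing & hypothesis $(\eps,u\simp\eps)$\\
$*L$ & $u:A*B$ left & $a:A$ and $b:B$ left & hypothesis $(a,b\simp u)$\\
$\mimp R$ & $u:A\mimp B$ right & $a:A$ left and $c:B$ right & hypothesis $(a,u\simp c)$
\end{tabular}
\caption{The non-additive rules of $\fvls$, read upwards. The free variables $\fx,\fy,\fz$ and the labels $a,b,c$ are new. The rules $*R$ and $\mimp L$ keep their principal formula. A hypothesis is added to $\G$.}
\label{fig:rules}
\end{figure}

Constraints are solved using the structural rules. Two of these, $E$ and $U$, swap the first two entries of an atom and add \emph{unit atoms} $(a,\eps\simp a)$. We regard each set $\G$ of ground atoms as closed under both, where $a$ ranges over $\eps$ and the labels of $\G$ and of the end sequent. Any other label introduced by $U$ could be replaced by $\eps$.

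The substitution rules are summarised by the least equivalence relation $\sim_\G$ on labels such that, for all $(a,b\simp c)$ and $(a',b'\simp c')$ in $\G$:
\begin{itemize}
\item $a\sim\eps$ implies $b\sim c$;
\item if $P\in\Xc$, then $a\sim a'$ and $b\sim b'$ imply $c\sim c'$;
\item if $C\in\Xc$, then $a\sim a'$ and $c\sim c'$ imply $b\sim b'$;
\item if $\IU\in\Xc$, then $c\sim\eps$ implies $a\sim\eps$.
\end{itemize}
An equation \emph{holds} in $\G$ if its sides are equivalent. An atom holds if it is entrywise equivalent to a member of $\G$. The remaining rules are called \emph{steps}:
\begin{description}
\item[$A$:] if $(x,y\simp z)$ and $(u,v\simp x)$ hold, add $(u,w\simp z)$ and $(y,v\simp w)$;
\item[$T$:] if $T\in\Xc$ and $a,b$ are labels of $\G$, add $(a,b\simp w)$.
\end{description}
In both, $w$ is new and does not occur in the symbolic derivation. The added atoms are the \emph{birth atoms} of $w$.

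\begin{definition}[Solution]
Let $\G$ be a finite set of ground atoms, and let $\theta$ map the free variables introduced below a node $\nu$ to labels. Then $(\G,\theta)$ \emph{solves} $\nu$ in the following cases.
\begin{enumerate}
\item If $\nu$ has a constraint $\alpha$: finitely many steps extend $\G$ to some $\G'$, and $\theta$ extends to some $\theta'$ on the new free variables, so that $\alpha\theta'$ holds in $\G'$ and $(\G',\theta')$ solves every premise.
\item If $\nu$ has a hypothesis $\alpha$: $(\G\cup\{\alpha\theta\},\theta)$ solves the premise.
\item Otherwise: $(\G,\theta)$ solves every premise.
\end{enumerate}
A derivation is \emph{solvable} if the atoms of its end sequent, with the empty substitution, solve its root.
\end{definition}

For $\Xc=\emptyset$ this is the definition of~\cite[Section~5]{HTG}, unfolded along the tree. There too, the atoms produced for one constraint are passed to the constraints above it. The rule $A_C$ of that paper is the case of $A$ in which the two atoms coincide. For $\Xc\neq\emptyset$ we have added its auxiliary rules in the manner of~\cite{HCGT14}, treating $P$, $C$ and $\IU$ like the other substitution rules.

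\begin{theorem}[Classification]
\label{thm:main}
Let $\Xc\neq\{T,\IU\}$. If $\IU\in\Xc$ and $T\notin\Xc$, then solvability of symbolic derivations of formulae is decidable. In all other cases, including $\Xc=\emptyset$, it is $\Sigma^0_1$-complete, even for the derivations of one fixed formula $F$.
\end{theorem}

A solution is finite and can be checked effectively, so the problem is always in $\Sigma^0_1$. The rest follows from Theorems~\ref{thm:nd}, \ref{thm:pd} and~\ref{thm:iu}, which together cover all fifteen cases.

\subsection{Soundness and Completeness}
\label{sec:char}

An \emph{assignment} $\rho$ sends labels and free variables to elements of a model $M$, with $\rho(\eps)=\eps$. If $\rho$ makes the atoms of $\G$ true, then it identifies $\sim_\G$-equivalent labels, and so makes true everything that holds in $\G$. It can also be extended along any step.

Starting from a countable $\G$, a fair sequence of steps produces a set $\G^\infty$ in which every applicable step has been made. Its labels modulo $\sim$, with the atoms that hold, form the \emph{canonical model} $M_\G$. This is the usual saturation construction, as in~\cite{HCGT14}. Every assignment making $\G^\infty$ true induces a homomorphism from $M_\G$.

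\begin{definition}[Support]
\label{def:supp}
The pair $(M,\rho)$ \emph{supports} a node $\nu$ in the following cases.
\begin{enumerate}
\item If $\nu$ has a constraint: some extension of $\rho$ to the new free variables makes it true and supports every premise.
\item If $\nu$ has a hypothesis: for every homomorphism $h:M\to M'$, and every extension $\rho'$ of $h\rho$ to the new labels that makes the hypothesis true, $(M',\rho')$ supports the premise.
\item Otherwise: $(M,\rho)$ supports every premise.
\end{enumerate}
\end{definition}

The second clause is Kripke's clause for intuitionistic implication. As usual, an induction shows that support is \emph{persistent}: if $(M,\rho)$ supports $\nu$ and $h:M\to M'$ is a homomorphism, then $(M',h\rho)$ supports $\nu$.

\begin{theorem}[Soundness and completeness]
\label{thm:char}
A symbolic derivation is solvable iff its root is supported by every $(M,\rho)$ that makes the atoms of its end sequent true.
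\end{theorem}

\begin{proof}
Write $\G,\theta\models\nu$ if every assignment making $\G$ true supports $\nu$, where the free variables are interpreted through $\theta$. Both directions are by induction from the leaves, and nodes of the third kind are immediate.

Suppose $(\G,\theta)$ solves $\nu$. We show $\G,\theta\models\nu$. At a constraint, extend the given assignment along the steps and use $\theta'$. At a hypothesis $\alpha$, each $\rho'$ in Definition~\ref{def:supp} makes $\G\cup\{\alpha\theta\}$ true, so the induction hypothesis applies.

Conversely, suppose $\G,\theta\models\nu$, where $\G$ is countable. We show that some finite subset of $\G$ solves $\nu$ with $\theta$. Larger finite subsets then do so too, after renaming the labels created by steps. At a hypothesis $\alpha$, taking $h$ to be the identity shows that $\G\cup\{\alpha\theta\},\theta\models\nu'$ for the premise $\nu'$, and we apply the induction hypothesis.

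At a constraint $\alpha$, use the fact that $M_\G$ supports $\nu$. Choose labels representing the values of the new variables, and let $\theta'$ be the resulting substitution. Then $\alpha\theta'$ holds in $\G^\infty$. By persistence, $\G^\infty,\theta'\models\nu'$ for each premise $\nu'$, so a finite subset of $\G^\infty$ solves $\nu'$. These subsets and the truth of $\alpha\theta'$ involve finitely many atoms. They are produced from a finite subset of $\G$ by finitely many steps.\qed
\end{proof}

\begin{remark}
\label{rem:char}
The proof applies to any finite tree of hypotheses and constraints. The only models it constructs are canonical models of sets obtained from the end sequent by hypotheses and steps. If all of these have at most $K$ elements, the theorem therefore remains true when all models, including those in Definition~\ref{def:supp}, are restricted to at most $K$ elements.
\end{remark}

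\section{Mapping programs to symbolic derivations}
\label{sec:prog}

It is easier to describe our derivations by programs. A \emph{program} is a finite tree of commands acting on names. Initially the only name is $o$. A program $Q$ \emph{succeeds} in a model, for given values of the names, according to the following table.
\begin{center}
\begin{tabular}{l@{\qquad}p{0.6\textwidth}}
\cmd{choose} $x$; $Q$ & $Q$ succeeds for some $x$ with $x\circ o\neq\emptyset$.\\
\cmd{assume} $u=\eps$; $Q$ & $Q$ succeeds after every homomorphism that kills $u$.\\
\cmd{split} $u$ \cmd{into} $a,b$; $Q$ & $Q$ succeeds after every homomorphism, for all $a,b$ in its target with $(a,b\simp u)$.\\
\cmd{fork}$(Q_1,Q_2)$ & Both $Q_1$ and $Q_2$ succeed.\\
\cmd{require} $\alpha$ & The atom or equation $\alpha$, of the form $(u,v\simp w)$ or $u=\eps$, is true.
\end{tabular}
\end{center}
The name $o$ has \emph{rank} 2, a chosen name has rank 1, and splitting a name of rank $i+1$ gives two names of rank $i$. Names of rank 0 may not be split.

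A finished program listed within another, such as \cmd{require} $\alpha$, is understood to run on a side branch of a \cmd{fork}. For a finite set $Z$ of names, $\cmd{test}(Z,u)$ assumes $z=\eps$ for each $z\in Z$ and then requires $u=\eps$. It succeeds iff every homomorphism that kills $Z$ kills $u$.

The fixed formula of Theorem~\ref{thm:main} is $F=\lnot\bigl(R_2\land(\lnot R_1\mimp\bot)\bigr)$, where
\[
R_0=p\land\lnot\top^*\land\lnot(p*p)\land(\top^*\mimp\top^*),\qquad
R_{i+1}=R_0\land\bigl(\top^*\mimp(R_i*R_i)\bigr).
\]

\begin{lemma}
\label{lem:prog}
From a program one can compute a symbolic derivation of $F$ that is solvable iff the program succeeds in every model, for every value of $o$.
\end{lemma}

\begin{proof}
We apply the additive rules as soon as possible, closing side premises by $\bot L$. Each name $u$ of rank $i$ will enter the antecedent as $u:R_i$. After decomposition, the antecedent contains $u:p$, $u:\top^*\mimp\top^*$ and, if $i>0$, $u:\top^*\mimp(R_{i-1}*R_{i-1})$. The succedent contains $u:\top^*$ and $u:p*p$. No rule that we apply removes these formulae. Decomposing $\vdash o:F$ sets this up for $o$, and puts $o:\lnot R_1\mimp\bot$ in the antecedent. The commands are translated as follows.
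\begin{description}
\item[\cmd{choose}.] Apply $\mimp L$ to $o:\lnot R_1\mimp\bot$, with constraint $(\fx,o\simp\fz)$. Close the second premise by $\bot L$. In the first, $\to R$ moves $\fx:R_1$ to the antecedent.
\item[\cmd{assume} and \cmd{split}.] Apply $\mimp L$ to $u:\top^*\mimp\top^*$ or to $u:\top^*\mimp(R_{i-1}*R_{i-1})$, and close the first premise by $\top^*R$. The constraints $(\fx,u\simp\fz)$ and $\fx=\eps$ say exactly that $\fx=\eps$ and $\fz=u$. In the second premise apply $\top^*L$ or $*L$, respectively, at $\fz$.
\item[\cmd{fork}.] Apply $*R$ to $o:p*p$ and continue in both premises. The constraint is satisfied by $\fx=o$ and $\fy=\eps$, and these variables are not used again.
\item[\cmd{require}.] For $u=\eps$ apply $\top^*R$. For $(u,v\simp w)$ apply $*R$ to $w:p*p$, and close the premises by $id$ against $u:p$ and $v:p$.
\end{description}
In each case Definition~\ref{def:supp} gives the corresponding line of the table. Theorem~\ref{thm:char} finishes the proof.\qed
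\end{proof}

The formula $F$ is valid, since $\top^*\mimp\top^*$ is equivalent to $\top^*$. The difficulty of our instances thus lies entirely in their constraints.

\section{Undecidability for the non-deterministic semantics}
\label{sec:nd}

In this section $\Xc\subseteq\{T\}$. We first express the halting problem by brackets, and then by a cycle of constraints. Finally we turn that cycle into a program.

\subsection{Bracket graphs}

A \emph{bracket graph} is a finite directed graph with a vertex $s$ without incoming edges and a different vertex $f$ without outgoing edges. For each \emph{counter} $c\in\{1,2,3\}$, every vertex $q$ has a \emph{mode} $\mu_c(q)\in\{0,1,2\}$. All modes of $s$ and $f$ are 0. Every edge belongs to one counter $c$, carries an angle, square or round bracket, and changes only $\mu_c$, as follows:
\[
\br{<}:0\to1,\qquad \br{>}:1\to0,\qquad \br{[}\text{ and }\br{)}:1\to2,\qquad \br{(}\text{ and }\br{]}:2\to1 .
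\]
Along any path from $s$ to $f$, the edges of each counter must spell a sequence of \emph{sessions} $\br{<}w\br{>}$, where $w$ is a sequence of \emph{increments} \br{[(} and \emph{decrements} \br{)]}. Such a path is \emph{balanced} if each session has equally many increments and decrements. It is \emph{nested} if, moreover, the brackets of each session are properly nested.

Halting of two-counter machines started with empty counters is $\Sigma^0_1$-complete~\cite{Min}.

\begin{lemma}
\label{lem:minsky}
From a two-counter machine one can compute a bracket graph that has a nested path if the machine halts, and no balanced path otherwise.
\end{lemma}

\begin{proof}
Label the control graph with operations $\mathit{inc}_c$, $\mathit{dec}_c$ and $\mathit{zero}_c$ on three integer counters. Replace each branch ``$c\neq0$, decrement $c$'' by a subgraph whose paths spell
\[
(\mathit{dec}_c\,\mathit{inc}_3)^+\ \mathit{zero}_c\ (\mathit{inc}_c\,\mathit{dec}_3)^*\ \mathit{zero}_3\ \mathit{dec}_c ,
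\]
and put loops $\mathit{dec}_1$ and $\mathit{dec}_2$ at the halting state. Call a path correct if counter $c$ is zero at each $\mathit{zero}_c$. Suppose counter $c$ holds $k\ge0$ and counter 3 holds 0. Then the subgraph has a correct path iff $k\geq1$, and that path leaves the values $k-1$ and $0$ without going negative. Hence the machine halts iff some correct path from the initial to the halting state ends with all counters zero. No counter goes negative on such a path.

Now replace $\mathit{inc}_c$, $\mathit{dec}_c$ and $\mathit{zero}_c$ by two consecutive edges of counter $c$, spelling \br{[(}, \br{)]} and \br{><} respectively. Add three edges \br{<}, one per counter, leading from a new vertex $s$ to the initial state. Likewise add three edges \br{>} from the halting state to a new vertex $f$. Give the old vertices mode 1 for all counters, which determines the other modes. Correct paths ending at zero become the balanced paths, and those that never go negative become nested.\qed
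\end{proof}

Fix a bracket graph. For $m\in\{1,2\}$, let $D_{c,m}$ consist of the vertices $q$ with $\mu_c(q)\neq m$ and the edges of the counters other than $c$. Let $W_0$ be the set of square edges, $W_1$ the set of all other edges, and $W_2$ the set of square and round edges.

\begin{definition}[Realisation and cycle]
A \emph{realisation} of the graph in a model consists of elements $q,\bar q$ for each vertex $q$ and an element $a$ for each edge $a$. We require $(q,\bar q\simp\eps)$ for each vertex, and $(q',a\simp q)$ for each edge $a$ from $q$ to $q'$. A \emph{cycle} for it consists of elements $y_0,y_1,y_2,y_3,e_0,e_1$ such that, with $e_2=\bar s$, $e_3=f$ and $y_4=y_0$,
\[
(y_{j+1},e_j\simp y_j)\qquad(j=0,1,2,3),
\]
and such that these nine tests succeed, where $c=1,2,3$:
\[
\cmd{test}(D_{c,2},y_0),\quad \cmd{test}(D_{c,1},y_1),\quad \cmd{test}(W_2,y_1),\quad \cmd{test}(W_0,e_0),\quad \cmd{test}(W_1,e_1).
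\]
\end{definition}

\subsection{From paths to cycles}

Think of $y_0$ and $y_1$ as two stations on a ring. A pile of edges is carried round and round, and drops its outermost brackets after each station. Each station absorbs a copy of every pile that passes, so one test on the station checks all rounds at once.

\begin{lemma}
\label{lem:forward}
If the graph has a nested path, then every realisation has a cycle.
\end{lemma}

\begin{proof}
Say that $u$ \emph{passes} $Z$ if $u$ lies in every closed set containing $Z$. In that case $\cmd{test}(Z,u)$ succeeds. The elements that pass $Z$ form a closed set. Let $q_0a_1q_1\dots a_nq_n$ be the nested path.

\emph{Separating the counters.} We choose elements $p_i^c$ with
\[
q_i\in p_i^1\circ p_i^2\circ p_i^3\circ f ,
\]
starting from $p_n^c=\eps$. If $a_i$ belongs to counter $c$, then $q_{i-1}\in a_i\circ q_i$ lets us choose $p^c_{i-1}\in a_i\circ p^c_i$ and keep the other two elements. Each $p_i^c$ is a product of edges of counter $c$, and $f\in D_{c,m}$. The displayed relation therefore shows that $p_i^c$ passes $D_{c,m}$ whenever $\mu_c(q_i)\neq m$.

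\emph{Matching pairs.} Let $a_i,a_j$ be a matching pair of square or round brackets of counter $c$. Working from the inside out, choose for this pair an element $I$ with $p^c_{i-1}\in I\circ p^c_j$, which is a product of $a_i$, $a_j$ and the elements chosen for the pairs directly inside. For a square pair, $q_{i-1}$ and $q_j$ have mode 1 for $c$, so $I$ passes $D_{c,2}$. For a round pair they have mode 2, so $I$ passes $D_{c,1}$. In both cases $I$ is a product of square and round edges of $c$. So it also passes $W_2$, and $D_{c',m}$ for $c'\neq c$.

A square pair has depth $r$ if it lies inside exactly $r-1$ other square pairs of its counter. A round pair has the depth of the square pair directly around it. Let $S_r$ be the $\circ$-product of the elements chosen for all square pairs of depth $r$, and let $S'_r$ be the same for round pairs. These are sets. Members of $S_r$ pass the tests required of $y_0$, and members of $S'_r$ pass those required of $y_1$. Let $E_j$ be the set of all products of edges from $W_j$, for $j=0,1$. Since $\eps\in s\circ\bar s$, we have
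\[
\eps\in S_1\circ E_1\circ\bar s\circ f,\qquad S_r\subseteq S'_r\circ E_0,\qquad S'_r\subseteq S_{r+1}\circ E_1 .
\]

\emph{Carrying the pile.} We show by induction on $r$ that there are $y_0,y_1$ which pass their tests and satisfy
\[
y_0\in y_1\circ E_0,\qquad y_1\in y_0\circ S_r\circ E_1\circ\bar s\circ f .
\]
For $r=1$ take $y_0=y_1=\eps$. For the inductive step, choose $y_0'\in y_0\circ S_r$ with $y_1\in y_0'\circ E_1\circ\bar s\circ f$. Then $y_0'\in y_1\circ S'_r\circ E_0$, so we can choose $y_1'\in y_1\circ S'_r$ with $y_0'\in y_1'\circ E_0$. It follows that $y_1'\in y_0'\circ S_{r+1}\circ E_1\circ\bar s\circ f$. The new elements are products of elements that pass the relevant tests, so they pass them too.

For large $r$ we have $S_r=\{\eps\}$. The two relations then supply $e_0\in E_0$, $e_1\in E_1$, $y_2$ and $y_3$.\qed
\end{proof}

\subsection{From cycles to paths}

For the converse we build a model whose elements remember where on a path they came from. A path $q_0a_1q_1\dots a_nq_n$, with $n\ge0$ and arbitrary endpoints, has \emph{slots} $0,\dots,n+1$. Slot 0 is its \emph{head}, slot $i$ is the edge $a_i$, and slot $n+1$ is its \emph{tail}. Thus $q_i$ lies between slots $i$ and $i+1$.

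For a set $S$ of slots, put $\partial S(i)=1_S(i+1)-1_S(i)$ for $0\le i\le n$. Call $S$ \emph{trivial} if it is empty or full. Otherwise let $i$ and $j$ be the first and last indices where $\partial S\neq0$. The \emph{core} of $S$ is the path from $q_i$ to $q_j$, with the set of slots that it inherits from slots $i,\dots,j+1$. Passing to the core does not change whether the head or the tail belongs to the set. Write $\core S$ for the multiset whose only member is the core, or for the empty multiset $0$ if $S$ is trivial.

Let $\Sb$ be the set of finite multisets of cores, with unit $0$. A \emph{piece} is a path with two sets of slots $Z\supseteq X$. Declare $(x,y\simp z)$ if some finite family of pieces has
\[
x=\sum\core X,\qquad y=\sum\core{Z\setminus X},\qquad z=\sum\core Z .
\]
The next two lemmas are proved in Appendix~\ref{app:S}.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $S_0\supseteq\dots\supseteq S_k$ be sets of slots of one path and $S'_k\supseteq\dots\supseteq S'_l$ sets of slots of another, with $\core{S_k}=\core{S'_k}\neq0$. Then some path has sets of slots $T_0\supseteq\dots\supseteq T_l$ with
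\begin{align*}
\core{T_i}&=\core{S_i}, & \core{T_i\setminus T_j}&=\core{S_i\setminus S_j} &&(i\le j\le k),\\
\core{T_i}&=\core{S'_i}, & \core{T_i\setminus T_j}&=\core{S'_i\setminus S'_j} &&(k\le i\le j).
\end{align*}
Full sets remain full, and empty sets remain empty.
\end{lemma}

\begin{lemma}
\label{lem:S}
$\Sb$ is a total non-deterministic monoid.
\end{lemma}

We realise the graph in $\Sb$. The element $q$ is $\core{\{\text{tail}\}}$ and $\bar q$ is $\core{\{\text{head}\}}$, both on the path consisting of $q$ alone. For an edge $a$ from $q$ to $q'$, the element $a$ is $\core{\{1\}}$ on the path $qaq'$. The piece $(\{0,1\},\{1\})$ on the path $q$ witnesses $(q,\bar q\simp0)$. The piece $(\{1,2\},\{2\})$ on $qaq'$ witnesses $(q',a\simp q)$.

\begin{lemma}
\label{lem:backward}
If this realisation has a cycle, then the graph has a balanced path.
\end{lemma}

\begin{proof}
\emph{What the tests say.} Consider two kinds of condition on a set $S$ of slots.
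\begin{itemize}
\item The $(c,m)$-condition: $\partial S$ sums to zero over each maximal block of consecutive vertices with $\mu_c=m$. Equivalently, the two slots bounding the block are both in $S$ or both outside it.
\item The $W$-condition, for a set $W$ of edges: $S$ contains all or none of the slots that are not edges in $W$.
\end{itemize}
Each condition holds for trivial sets, and holds for a nontrivial set iff it holds for its core. If it holds for two of $Z$, $X$ and $Z\setminus X$, then it holds for the third. So the multisets whose cores all satisfy a given condition form a closed subset of $\Sb$. This subset contains $D_{c,m}$ in the first case and $W$ in the second. By Section~\ref{sec:sem} it is exactly what some homomorphism kills. Hence the cores of $y_0$ satisfy the $(c,2)$-conditions, those of $y_1$ satisfy the $(c,1)$- and $W_2$-conditions, and those of $e_j$ satisfy the $W_j$-condition for $j=0,1$.

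\emph{Extracting one path.} For each $j$ modulo 4, fix a family of pieces witnessing $(y_{j+1},e_j\simp y_j)$, and call them pieces of type $j$. The nontrivial sets $X$ of type $j$ and the nontrivial sets $Z$ of type $j+1$ both list the multiset $y_{j+1}$. Match them by a bijection that preserves cores. Each piece then has at most one successor and at most one predecessor, so the pieces fall into finite sequences and circuits.

Some piece of type 3 has $\core{Z\setminus X}=f$, so its tail lies in $Z$ but not in $X$. As we follow successors, a tail that has left the sets never returns. This piece therefore lies on a sequence and not on a circuit. The first $Z$ and the last $X$ of that sequence are unmatched, hence trivial. By considering the tail, the former is full and the latter is empty.

Glue the sequence together by Lemma~\ref{lem:glue}, and pad it with full sets at the start and empty sets at the end. We obtain one path with sets $T_0\supseteq\dots\supseteq T_{4r}$, where $T_0$ is full and $T_{4r}$ is empty. Put $B_i=T_i\setminus T_{i+1}$. Then $\core{T_i}$ is a sub-multiset of $y_j$ and $\core{B_i}$ is a sub-multiset of $e_j$, where $j\equiv i\pmod 4$.

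\emph{Locating the slots.} The sets $B_i$ partition the slots. One of them, with $i\equiv3$, has $\core{B_i}=f$, and so contains the tail but not the head. In particular no $B_i$ is full. Every nonempty $B_i$ with $i\equiv3$ contains the tail, so there is only one. For $i\equiv j\in\{0,1\}$, the set $B_i$ misses the tail and satisfies the $W_j$-condition, so it consists of edges in $W_j$. The head must therefore lie in a set $B_i$ with $i\equiv2$. Every nonempty such set has $\core{B_i}=\bar s$ and contains the head, so again there is only one.

These two exceptional sets consist of the slots before an occurrence of $s$ and the slots after an occurrence of $f$. No edge enters $s$ or leaves $f$. Hence the path runs from $s$ to $f$, and the exceptional sets contain only the head and the tail. So each square edge lies in a $B_i$ with $i\equiv0$, and each other edge in a $B_i$ with $i\equiv1$.

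\emph{Counting.} For a slot $k$, let $\alpha(k)$ be the number of $i\equiv0$ with $k\in T_i$, and $\beta(k)$ the number of $i\equiv1$ with $k\in T_i$. Then $\alpha=\beta+1$ on square edges and $\alpha=\beta$ on all other edges.

By the $(c,2)$-conditions, the two edges of an increment or decrement have equal $\alpha$. So $\beta$ rises by one across each increment \br{[(} and falls by one across each decrement \br{)]}. By the $(c,1)$-conditions, $\beta$ is unchanged between any other two consecutive edges of a session. By the $W_2$-condition, all angle edges have the same $\beta$. Each session therefore has equally many increments and decrements.\qed
\end{proof}

\subsection{Building the graph inside a derivation}

The hypotheses of $*L$ only attach new labels, whereas a realisation contains loops. We close these loops by identifying labels, using the following program.
\begin{enumerate}
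\item Assume $o=\eps$.
\item For each vertex $q$, split $o$ into $q,\bar q$. For each edge $a$, split $o$ into $l_a,\bar l_a$, and split $l_a$ into $r_a,a$.
\item For each edge $a$ from $q$ to $q'$, and for each of the two triples $(u,v,\bar v)=(q,l_a,\bar l_a)$ and $(u,v,\bar v)=(r_a,q',\bar q')$, choose a new $d$ and require $(v,d\simp u)$ and $(u,\bar v\simp d)$.
\item Assume $d=\eps$ for every such $d$.
\item Choose $y_0,y_1,y_2,y_3,e_0,e_1$, require the four atoms of a cycle, and run its nine tests.
\end{enumerate}

\begin{theorem}
\label{thm:nd}
For $\Xc\subseteq\{T\}$, solvability of symbolic derivations of $F$ is $\Sigma^0_1$-hard.
\end{theorem}

\begin{proof}
Take the graph of Lemma~\ref{lem:minsky}. By Lemma~\ref{lem:prog}, it suffices to show that the machine halts iff the program always succeeds.

Suppose the machine halts. In line 3 a suitable $d$ exists, because $u\in u\circ\eps\subseteq v\circ(u\circ\bar v)$. After line 4 we have $l_a=q$ and $r_a=q'$, so the names form a realisation. Line 5 succeeds by Lemma~\ref{lem:forward}.

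Suppose the program always succeeds. Take the atoms of line 2, with $o$ read as $\eps$, and saturate them by steps. Omit the $A$-steps in which $u$, $y$ or $v$ is $\eps$. These are unnecessary, since $z$, $v$ or $y$, respectively, already serves as $w$. Also omit the $T$-steps with a factor $\eps$. Then only unit atoms have $\eps$ among their first two entries. So no two labels become equivalent, and the saturated set is itself a model $M$.

Run lines 1--3 in $M$, using identity homomorphisms, and consider a chosen $d$. The atom $(u,\bar v\simp d)$ is not a unit atom, and no atom of line 2 has the parts $u,\bar v$. So it is a birth atom, necessarily of $d$. The atom $(v,d\simp u)$ is then also a birth atom of $d$, since its other entries are initial labels.

Define a homomorphism $h:M\to\Sb$. Send $q,\bar q,a$ to their values in our realisation, and send $l_a,\bar l_a,r_a$ to the values of $q,\bar q,q'$. Give each created label in turn a value that makes its birth atoms true, and choose $0$ whenever possible. For each triple of line 3 we have $h(u)=h(v)$ and $(h(u),h(\bar v)\simp0)$. So $h$ kills every $d$, and we may use it in line 4. Line 5 then yields a cycle in $\Sb$. By Lemmas~\ref{lem:backward} and~\ref{lem:minsky}, the machine halts.\qed
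\end{proof}

For the general well-formed constraint systems of~\cite{HTG}, the realisation can be given directly, which yields a sharper statement.

\begin{corollary}
For $\Xc\subseteq\{T\}$, solvability is undecidable for well-formed systems of thirteen constraints with six free variables and ground left-hand sides.
\end{corollary}

\begin{proof}
Let $\G$ be the atoms of a realisation. Order the four constraints $\G\vdash^?_R(y_{j+1},e_j\simp y_j)$ linearly. Above them, for each $\cmd{test}(Z,u)$, place the constraint $\G\cup\{(\eps,z\simp\eps):z\in Z\}\vdash^?_R(u=\eps)$. By Remark~\ref{rem:char}, this system is solvable iff every realisation has a cycle. Now apply Lemmas~\ref{lem:minsky}, \ref{lem:forward} and~\ref{lem:backward}.\qed
\end{proof}

\section{Partial-determinism and cancellativity}
\label{sec:pd}

The model $\Sb$ satisfies neither $P$ nor $C$. Either condition, however, makes arithmetic available. Call $a$ \emph{invertible} if $\eps\in a\circ\bar a$ for some $\bar a$. If $(a,b\simp c)$ and $c$ is invertible, then so are $a$ and $b$, by associativity.

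\begin{lemma}
\label{lem:group}
In a model satisfying $P$ or $C$, the invertible elements form an abelian group: any two of them have exactly one product, and it is invertible. If the model is also total, then any two elements have exactly one product.
\end{lemma}

\begin{proof}
For invertible $a,b$ we have $\eps\in(a\circ b)\circ(\bar a\circ\bar b)$, so $a\circ b$ has an invertible member. Under $P$ there is nothing more to prove, so assume $C$.

Let $a$ be invertible and $c\in a\circ b$. Since $c\in a\circ(\bar a\circ c)$, cancelling $a$ gives $b\in\bar a\circ c$. This holds for each $c\in a\circ b$, so cancelling $\bar a$ shows that $c$ is unique.

In the total case let $c,c'\in a\circ b$ and take $d\in c\circ c'$. Then $d\in c\circ a\circ b$ and $d\in c'\circ a\circ b$. Cancelling $b$ and then $a$ gives $c=c'$.\qed
\end{proof}

\begin{theorem}
\label{thm:pd}
Suppose that $\Xc$ contains $P$ or $C$, and that $\IU\notin\Xc$ or $T\in\Xc$. Then solvability of symbolic derivations of $F$ is $\Sigma^0_1$-hard.
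\end{theorem}

\begin{proof}
Let $\Kb=\mathbb Z$ if $\IU\notin\Xc$, and $\Kb=\mathbb N$ otherwise. By Matiyasevich's theorem~\cite{Mat}, it is $\Sigma^0_1$-complete whether a finite system of equations $x+y=z$ and $xy=z$, among unknowns and the constant 1, has a solution in $\Kb$.

Let $\cmd{mult}(w,w')$ be the program
\[
\cmd{split } w\cmd{ into }g_1,g_2;\quad \cmd{choose }t_1,t_2;\quad \cmd{require }(t_1,t_2\simp w');\quad \cmd{test}(\{g_1\},t_1);\quad \cmd{test}(\{g_2\},t_2).
\]
To a system of equations we associate the following program.
\begin{enumerate}
\item If $\Kb=\mathbb Z$, assume $o=\eps$. Split $o$ into $m,m'$, and split $m$ into $a,b$. Write $u_1$ for $a$.
\item For each unknown $x$, choose $u_x$ and run $\cmd{test}(\{a\},u_x)$.
\item For each equation $x+y=z$, require $(u_x,u_y\simp u_z)$.
\item For each equation $xy=z$, choose new $v,w_1,w_2,w_3,w_4$ and require
\[
(a,b\simp w_1),\quad (u_y,v\simp w_2),\quad (u_x,b\simp w_3),\quad (u_z,v\simp w_4).
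\]
Then run $\cmd{test}(\{b\},v)$, $\cmd{mult}(w_1,w_2)$ and $\cmd{mult}(w_3,w_4)$.
\end{enumerate}

Suppose the equations have a solution. By Lemma~\ref{lem:group} we can compute with powers. If $\Kb=\mathbb Z$, we do so in the group of invertible elements, which contains $a$, $b$ and all parts of its members. If $\Kb=\mathbb N$, we do so in the whole model. Take $u_x=a^x$ and $v=b^y$. Then $w_2=w_1^y$ and $w_4=w_3^y$, so $\cmd{mult}$ succeeds with $t_i=g_i^y$. A homomorphism that kills an element kills its powers, so all tests succeed.

Suppose the program always succeeds. Run it in the model $(\Kb^2,+)$ with $a=(1,0)$, $b=(0,1)$ and $m=(1,1)$. Take $o=0$ and $m'=-m$ if $\Kb=\mathbb Z$, and $o=m$ and $m'=0$ otherwise. Applying the tests to the two projections shows that $u_x=(x,0)$ and $v=(0,y')$ for some $x,y'\in\Kb$.

We claim that if $w$ has second coordinate 1 and $\cmd{mult}(w,w')$ succeeds, then $w'$ is an integer multiple of $w$. Embed $\Kb^2$ in $\mathbb Z^2\times\mathbb Z$ by $r\mapsto(r,0)$. Put $g_1=(0,1)$ and $g_2=(w,-1)$, where the first entries are vectors. Let $M'$ be the $\Kb$-span of $a,b,g_1,g_2$. This is a model: for $\Kb=\mathbb N$, the unit is indivisible because $(r,k)\mapsto2r_1+2r_2+k$ is positive on all four generators.

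The maps $(r,k)\mapsto r$ and $(r,k)\mapsto r+kw$ are homomorphisms from $M'$ to $\Kb^2$, and they kill $g_1$ and $g_2$ respectively. The tests therefore give $t_1=(0,k)$ and $t_2=(lw,-l)$ for integers $k,l$. From $t_1+t_2=(w',0)$ we obtain $w'=lw$, as claimed.

Thus $(y,y')$ is a multiple of $(1,1)$, and $(z,y')$ is a multiple of $(x,1)$. Hence $y'=y$ and $z=xy$. Line 3 gives the additive equations, and Lemma~\ref{lem:prog} completes the reduction.\qed
\end{proof}

\section{A terminating strategy for indivisible units}
\label{sec:iu}

Now let $\IU\in\Xc$ and $T\notin\Xc$. Fix a symbolic derivation of a formula, and let $n$ bound both its number of nodes and its number of labels. We call these labels, together with $\eps$, \emph{basic}.

A set of atoms is \emph{reachable} if it arises from the end sequent by adding the hypotheses along an initial part of a branch, interleaved with possibly infinite sequences of steps. Free variables in the hypotheses are instantiated by labels already present. A set $Z$ of labels is \emph{hereditary} for $\G$ if $\eps\in Z$ and, for each $(a,b\simp c)\in\G$, we have $c\in Z$ iff $a,b\in Z$. By $\IU$, the $\sim_\G$-class of $\eps$ is hereditary.

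\begin{lemma}
\label{lem:weight}
For reachable $\G$, one can give the labels rational weights that are additive on all atoms holding in $\G$. Labels equivalent to $\eps$ have weight $0$, and all others have weight between $2^{-n}$ and $n$. Consequently no label is a product of more than $B=n2^n$ labels that are not equivalent to $\eps$.
\end{lemma}

\begin{proof}
Let $Z$ be the class of $\eps$ in $\G$. We assign weights in the order in which labels appear. The label $o$, and the label $a$ of each $\mimp R$, get weight 0 if they are in $Z$ and weight 1 otherwise. The label $c$ of $\mimp R$ gets the sum of the weights of its parts. At $*L$, divide the weight of $u$ equally among those of $a,b$ that are outside $Z$. At an $A$-step, $w$ gets the sum of the weights of $y$ and $v$.

Since $Z$ is hereditary, exactly its members get weight 0. By induction every atom is true in the model $(\mathbb Q_{\ge0},+)$, and hence so is every atom that holds. Only $\mimp R$ can increase the maximum weight, by at most 1. Only $*L$ can decrease the least positive weight, by at most a factor of 2.\qed
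\end{proof}

With $P$ or $C$, this bound makes the canonical models finite. With $\IU$ alone they can be infinite, and we bound the length of a solution instead. The following lemma is proved in Appendix~\ref{app:short}.

\begin{lemma}[Shortening]
\label{lem:short}
Let $\Xc=\{\IU\}$. There is a computable function $g$ with the following property. If a solution makes at most $K$ steps strictly above a node $\nu$, then there is a solution that makes at most $g(n,K)$ steps at $\nu$ and no more steps than before at any other node.
\end{lemma}

\begin{theorem}
\label{thm:iu}
If $\IU\in\Xc$ and $T\notin\Xc$, then solvability of symbolic derivations of formulae is decidable.
\end{theorem}

\begin{proof}
Suppose first that $\Xc$ contains $P$ or $C$, and let $\G$ be reachable. By induction on steps, each element $w$ of $M_\G$ is a product of basic labels. By the same induction, $z\in w\circ x_1\circ\dots\circ x_k$ for some basic labels $z,x_1,\dots,x_k$. Apply Lemma~\ref{lem:weight} to $\G^\infty$. After factors equal to $\eps$ are dropped, both descriptions use at most $B$ factors.

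Under $P$ the first description determines $w$. Under $C$ the second does, by cancelling the $x_i$ one at a time. So $M_\G$ has at most $(n+1)^{B+1}$ elements. By Remark~\ref{rem:char}, solvability can be decided by evaluating Definition~\ref{def:supp} over the finitely many models of at most that size.

For $\Xc=\{\IU\}$, apply Lemma~\ref{lem:short} to the nodes in order from the leaves to the root. This gives a computable bound on the number of steps needed in a solution. Up to renaming there are finitely many candidates within the bound, and we check them all.\qed
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conc}

The constraint phase of $\fvls$ admits no complete and terminating strategy. In particular, no computable function of a solvable symbolic derivation bounds the number of associativity steps that it needs. This holds although our derivations never postpone an additive rule, $\top^*L$ or $*L$. Any terminating solver for BBI, such as the heuristic of~\cite{HTG}, must therefore be incomplete. When the unit is indivisible and totality is not assumed, a complete solver does exist, and the only unbounded search left is the choice of a symbolic derivation.

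Three questions remain. We have not settled the case $\Xc=\{T,\IU\}$. Our decision procedures give very large bounds, and we do not know the exact complexity in the decidable cases. Finally, both reductions use $\top^*L$ on several branches, and it would be useful to know whether derivations without this rule have a decidable constraint problem.

\appendix

\section{Appendix}

\subsection{Gluing and the model $\Sb$}
\label{app:S}

Proof of Lemma~\ref{lem:glue}.

\begin{proof}
Align the two paths along the common core of $S_k$ and $S'_k$. Each path has a left part, consisting of the slots up to the head of the core, a middle part, consisting of the edges of the core, and a right part. The middle parts agree, and we copy all the sets there. The left parts are either both disjoint from $S_k$ and $S'_k$, or both contained in them.

In the first case, take the left part of the new path from the first path. Copy the sets $S_i$ on it, and let $T_i$ miss it for $i\ge k$. All the sets $S'_i$ missed their own left part, since $S'_i\subseteq S'_k$.

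In the second case, take the left part from the second path. Copy the sets $S'_i$ on it, and let $T_i$ contain it for $i\le k$. All the sets $S_i$ contained their own left part, since $S_i\supseteq S_k$.

Treat the right part in the same way. The sets $T_i$ are decreasing. Each set or difference in the statement has changed only by replacing an end segment on which it was constant with another on which it has the same constant value. This preserves cores, fullness and emptiness.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:S}.

\begin{proof}
Replacing $X$ by $Z\setminus X$ in every piece gives commutativity. Pieces with $X=Z$ or $X=\emptyset$ give $(x,y\simp x+y)$, which proves totality and $(0,y\simp y)$. If $(0,y\simp z)$, then every $X$ is trivial. An empty $X$ has $Z\setminus X=Z$, and a full $X$ makes both $Z$ and $Z\setminus X$ trivial. So $y=z$.

For associativity, let pieces $(Z,X)$ witness $(x,y\simp z)$, and let pieces $(Z',X')$ witness $(u,v\simp x)$. Match the nontrivial sets $X$ with the nontrivial sets $Z'$, preserving cores. Glue each matched pair into a chain $T_0\supseteq T_1\supseteq T_2$.

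An unmatched piece of the first family with $X$ empty gives the chain $Z\supseteq\emptyset\supseteq\emptyset$. An unmatched piece of the second family with $Z'$ full gives the chain $Z'\supseteq Z'\supseteq X'$. The other unmatched pieces contain only trivial sets and are discarded. Summing over all chains,
\[
z=\sum\core{T_0},\qquad y=\sum\core{T_0\setminus T_1},\qquad v=\sum\core{T_1\setminus T_2},\qquad u=\sum\core{T_2}.
\]
So $w=\sum\core{T_0\setminus T_2}$ satisfies $(u,w\simp z)$ and $(y,v\simp w)$. Together with commutativity, this is associativity.\qed
\end{proof}

\subsection{Shortening a solution}
\label{app:short}

Proof of Lemma~\ref{lem:short}.

\begin{proof}
Let $\G=\G_0\subseteq\dots\subseteq\G_m$ be the sets produced by the steps at $\nu$. Step $t$ uses $(x,y\simp z)$ and $(u,v\simp x)$ to add $(u,w_t\simp z)$ and $(y,v\simp w_t)$. We call the atoms and labels added above $\nu$ \emph{later}. The plan is to describe these steps as a run of a finite-state process, and then to remove its loops.

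\emph{Equivalences.} For a set $Z$ hereditary for $\Hc$, let $\approx_Z$ be the least equivalence that identifies all of $Z$ and has $b\approx_Zc$ whenever $(a,b\simp c)\in\Hc$ and $a\in Z$. Then $Z$ is a class of $\approx_Z$, and $\approx_Z$ is closed under the rules defining $\sim_\Hc$. So $\sim_\Hc$ is contained in every $\approx_Z$. It equals $\approx_Z$ when $Z$ is the class of $\eps$, which is the least hereditary set.

A hereditary set extends uniquely across a step, by putting $w_t\in Z$ iff $y,v\in Z$. It is thus determined by its basic labels, and $\G$ has at most $2^n$ hereditary sets. The atoms of step $t$ contribute the following \emph{local rule}:
\[
w_t\approx_Zz\ \text{ if }u\in Z,\qquad w_t\approx_Zv\ \text{ if }y\in Z,\qquad w_t\approx_Zy\ \text{ if }v\in Z .
\]
They also contribute $u\approx_Zz$ if $y,v\in Z$. The two atoms used by the step already give this last equivalence. They also show that, if several cases of the local rule apply, the proposed labels are already equivalent. So a step does not change $\approx_Z$ on older labels, and it places $w_t$ by the local rule or in a class of its own.

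If $u$, $y$ or $v$ is $\sim$-equivalent to $\eps$, then $w_t$ is equivalent to an older label for which both birth atoms already hold. We delete such a step and use that label instead. Now each $w_t$ is alone in its $\sim$-class. Call the $\sim$-classes of $\G_m$ other than that of $\eps$ \emph{points}, and call a point \emph{old} if it is a class of $\G$. The only atoms on points that hold in $\G_t$ and contain $w_t$ are its birth atoms, up to swapping.

\emph{Trees.} A \emph{tree} is a finite binary tree labelled by points, in which each inner node is a product of its children, and whose root and leaves are old. By Lemma~\ref{lem:weight} it has at most $B$ leaves. An old point is a tree by itself. Every birth atom of a $w_t$ occurs in some tree. To see this, attach birth atoms above the root until the root is old, and then below the leaves until they are old. Both processes move to older labels, so they stop.

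The constraint at $\nu$ and the part of the solution above $\nu$ need at most $n+2K$ equations and atoms to hold. Call these the \emph{facts}. For each fact that is an atom, fix an equivalent member of the set in which it must hold, its \emph{witness}. \emph{Mark} $\eps$ and every label of $\G_m$ that occurs in a fact, in a witness, in a later atom, or as the value of a free variable. Choose a tree through each marked label not equivalent to $\eps$, and through each witness that is a birth atom of some $w_t$. The number $k$ of trees is bounded computably in $n$ and $K$.

\emph{States.} For $t=m,\dots,1$, remove $w_t$ from the trees as follows. At that time it is the youngest label that can occur in them. Each occurrence is an inner node other than the root, so the atoms above and below it are its two birth atoms. Replace these by $(x,y\simp z)$ and $(u,v\simp x)$, keeping the subtrees at $u$, $y$ and $v$. Roots and leaves do not change.

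The \emph{state} at time $t$ consists of the $k$ trees before the removal of $w_t$, together with the restriction of $\approx_Z$ to their points, for every hereditary set $Z$ of $\G$. State 0 is the result of all the removals. Whether a point of a tree lies in $Z$ can be read from the leaves below it.

Read forwards, each state either equals the preceding one or arises from it by a \emph{move}. A move makes one $A$-step on two atoms of the current trees, rearranges some of their occurrences accordingly, and updates the equivalences by the local rule.

Every old point that ever occurs in the trees occurs in state 0, so there are at most $2kB$ of them. Up to renaming of the points that are not old, the number of states is therefore at most some computable $g(n,K)$. If two states agree up to such a renaming, the moves after the second can be replayed after the first. Removing these loops, and all steps that are not moves, leaves at most $g(n,K)$ steps.

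These steps lead from $\G$ to a set $\G'$ with a renamed copy of the final state. The atoms of the final trees hold in $\G'$. For each hereditary set $Z$ of $\G$, the marked labels keep their membership in $Z$ and their $\approx_Z$-equivalences.

\emph{The rest of the solution.} Rename the marked labels accordingly in the substitution and in the later atoms. Let $\Hc\supseteq\G_m$ be a set in which some fact had to hold, and let $\Hc'\supseteq\G'$ be its counterpart. Let $Z$ and $Z'$ be the classes of $\eps$ in $\Hc$ and $\Hc'$.

Restrict $Z'$ to $\G$, extend it across the original steps, and add the later labels in $Z'$. The result agrees with $Z'$ on marked labels. It is hereditary for $\Hc$, because later atoms contain only marked and later labels. So it contains $Z$. Thus every label of $\G$, marked label or later label that lies in $Z$ also lies in $Z'$.

The relation $\sim_\Hc$ is generated by three kinds of link: $\approx_Z$ on $\G_m$, the links from later labels in $Z$ to $\eps$, and the pairs given by later atoms. In a chain of such links between marked or later labels, merge consecutive links of the first kind. These then join marked labels, so they are reproduced in $\G'$ and hold in $\Hc'$. Links of the other two kinds carry over by the preceding paragraph. Hence all equivalences between marked or later labels persist.

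Each witness belongs to $\G$, occurs in a final tree, is a unit atom, or is a later atom, so it holds in $\Hc'$. Every fact therefore still holds, and we have the required solution.\qed
\end{proof}

\end{document}
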